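\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Near}{\mathcal{N}}
\newcommand{\Left}{\mathcal{L}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\pay}{pay}

\title{A Short Proof of the Approximate Max-Flow Min-Multicut Theorem for Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedrich, Issac, Kumar, Mallek and Zeif proved that the multiflow-multicut gap of a treewidth-$r$ graph is $\Oh(\ln(r+1))$, and that a multicut meeting this bound can be found in polynomial time. We give a short, self-contained proof of their theorem. The main step is an induction on the largest number of pairwise disjoint balls that meet one bag of a tree decomposition. It partitions the vertices into clusters of small diameter so that only $\Oh(r^2)$ clusters are near any vertex. Two averaging arguments then turn this partition into a multicut. The algorithm is deterministic, and the resulting bound on the gap is $8+16\ln(2r+2)$.
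\end{abstract}

\section{Introduction}

Consider an undirected graph with edge capacities and $k$ source-sink pairs. In the \emph{maximum multicommodity flow problem} we send as much fractional flow as possible from the sources to their sinks. In the \emph{minimum multicut problem} we separate every pair by deleting edges of least total capacity. The second optimum is never smaller than the first, and their ratio is the \emph{multiflow-multicut gap}.

Garg, Vazirani and Yannakakis~\cite{GVY} showed that the gap is $\Oh(\ln(k+1))$, and that it is $\Omega(\ln n)$ on $n$-vertex expanders. For $K_r$-minor-free graphs, successive work gave the bounds $\Oh(r^3)$~\cite{KPR,TV}, $\Oh(r^2)$~\cite{FT} and $\Oh(r)$~\cite{AGGNT}. Friedrich, Issac, Kumar, Mallek and Zeif~\cite{FIKMZ} obtained a logarithmic bound in terms of treewidth, which the expanders show to be optimal.

\begin{theorem}[\cite{FIKMZ}]\label{thm:gap}
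Let $G$ be a graph of treewidth at most $r\ge1$, with nonnegative edge capacities and any set of source-sink pairs. One can compute in polynomial time a multicommodity flow of value $f$ and a multicut of capacity $c$ such that $f\le c\le\Oh(\ln(r+1))\cdot f$.
\end{theorem}

The proof in~\cite{FIKMZ} copies vertices to make the bags disjoint, and then grows overlapping cores with the help of attachments. An analysis of ranks and shadows bounds the number of cores near a vertex by $\Oh(r^3)$. The journal version, with Filtser and Le~\cite{FFIKLMZ}, uses the same copying step and builds tree-ordered nets, which also give padded decompositions. Conroy and Filtser~\cite{CF} extended the result to $K_r$-minor-free graphs, starting from the buffered cop decomposition of~\cite{CCLMST}.

We prove Theorem~\ref{thm:gap} without any of these structures. The earlier proofs make progress by shrinking bags, and must then control how regions grown at different times interact. We fix all the balls at the start and never change the bags or the metric. Progress is measured by the number of \emph{pairwise disjoint balls} that meet one bag. The structural part of the proof then comes down to two one-paragraph lemmas, Lemmas~\ref{lem:drop} and~\ref{lem:two}. Apart from the basic subtree property of tree decompositions, we use only linear programming and an approximation algorithm for treewidth.

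Several ingredients come from earlier work. Making top-down passes that each lower a parameter by one, and splitting a set among the vertices of a nearby bag, are ideas of~\cite{FIKMZ}. Conroy and Filtser~\cite{CF} place a vertex according to the highest part of a decomposition that its ball reaches, and they reduce decompositions to sparse covers. Our clusters form a sparse partition in the sense of~\cite{JLNRS}, whose existence, with constant padding and polynomial sparsity, was shown in~\cite{FFIKLMZ}. Our marking rule resembles the breadth-first layering of a chordal graph~\cite{DMW}. Our measure of progress is the independence number~\cite{DMS} of the natural tree decomposition of the intersection graph of the balls. Related parameters are used in~\cite{Hick,NSS} to obtain partitions whose diameter depends on the parameter. The last phase is the rounding of C\u{a}linescu, Karloff and Rabani~\cite{CKR} (see also~\cite{FRT}), in derandomized form. What we contribute is the recursion of Phase~1 and its analysis.\footnote{A very recent preprint~\cite{Scol} constructs neighborhood covers of linear radius and polynomial multiplicity for classes of polynomial expansion. We did not have its full text and have not compared the two arguments.}

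\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ have $n$ vertices, capacities $c\colon E\to\mathbb{R}_{\ge0}$ and lengths $l\colon E\to\mathbb{R}_{\ge0}$. In statements about running time these numbers are rational. The distance $d$ is always the shortest-path distance in the whole graph $G$ with respect to $l$. For a vertex or vertex set $S$, let $\ball(S,\alpha)=\{v\in V: d(v,S)\le\alpha\}$. A ball around a vertex induces a connected subgraph, since it contains a shortest path from its center to each of its vertices.

A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $B_z\subseteq V$ at every node $z$, such that the ends of each edge share a bag and the nodes whose bags contain any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} of $G$ is the least possible width. We root $T$ and count each node among its own ancestors.

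Let $D$ be a nonempty vertex set that induces a connected subgraph. The subtrees of adjacent vertices intersect, so the nodes whose bags meet $D$ form a subtree. Denote its highest node by $\tp(D)$. We will use the following consequence.
\begin{equation}\label{eq:path}
\parbox{0.85\textwidth}{If $D$ meets $B_z$, then $\tp(D)$ is an ancestor of $z$, and $D$ meets every bag on the path from $\tp(D)$ to $z$.}
\end{equation}

Given $G$ and an integer $q$, the deterministic algorithm of Fomin, Lokshtanov, Pilipczuk, Saurabh and Wrochna~\cite{FLPSW} runs in time $\Oh(q^7n\log n)$ and either finds a tree decomposition of width $\Oh(q^2)$ or correctly reports that the treewidth is at least $q$. By trying $q=1,2,\ldots$, we obtain in polynomial time a decomposition of width $\Oh(r^2)$ for any graph of treewidth at most $r$.

\section{Multicuts and Small Diameter Decompositions}\label{sec:lp}

Let $(s_i,t_i)$, $1\le i\le k$, be the source-sink pairs. The linear programming relaxation of minimum multicut asks for lengths $l\ge0$ that minimize
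\[
F=\sum_{e\in E}c(e)\,l(e)\qquad\text{subject to}\qquad d(s_i,t_i)\ge1\quad(1\le i\le k).
\]
Its dual is the maximum multicommodity flow problem. The two optima are equal, and optimal solutions to both can be found in polynomial time~\cite{GVY}.

As in~\cite{FIKMZ}, call $X\subseteq E$ a \emph{small diameter decomposition} if $d(u,v)<1$ whenever $u$ and $v$ lie in the same component of $(V,E\setminus X)$. If $l$ is feasible for the relaxation, every such $X$ is a multicut. It therefore suffices to prove the following.

\begin{theorem}\label{thm:main}
Given $G$, $c$, $l$ and a tree decomposition whose bags have at most $w$ vertices, one can compute in deterministic polynomial time a small diameter decomposition of capacity at most $(8+16\ln(2w))\cdot F$, where $F=\sum_{e\in E}c(e)\,l(e)$.
\end{theorem}

This also covers the ``graphs of width $r$'' of~\cite{FIKMZ}, whose vertices are partitioned into parts of size at most $r$ arranged in a tree. Adding to each part its parent part gives a tree decomposition with $w\le2r$.

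\section{Overview of the Algorithm}

There are three phases. Phase~1 sorts the balls of radius $1/8$ into \emph{groups}, each lying close to one bag, so that the balls through any vertex belong to at most $2w$ groups. Phase~2 splits every group among the vertices of its bag. This partitions $V$ into \emph{clusters} of radius $3/8$, with at most $2w^2$ clusters near any vertex. Phase~3 enlarges the clusters by a common radius and cuts them out one at a time. Its cost is logarithmic in the number of clusters near a vertex.

Phase~1 divides the tree into regions. In each region it makes one group from the balls that touch a ball meeting the top bag, and it recurses on the balls left over. Removing this group has two effects. It leaves fewer pairwise disjoint balls at a bag, which bounds the depth of the recursion. It also makes the leftover balls of different regions disjoint, so that each vertex is involved in only one recursive call.

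\section{The Algorithm}

\textbf{Phase 1. Grouping Balls:}
Run the following procedure on the family $\D=\{\ball(v,1/8):v\in V\}$. Each recursive call uses the same tree and bags, but its own marks.

\medskip\noindent
$\textsc{Group}(\D)$: if $\D$ is empty, do nothing. Otherwise:
\begin{enumerate}
\item Mark the root of $T$ and visit the other nodes top-down. Mark a node $z$ if no ball of $\D$ meets both $B_z$ and the bag of the nearest marked proper ancestor of $z$.
\item The \emph{region} of a marked node $t$ consists of the nodes whose nearest marked ancestor is $t$. Let $\D_t$ consist of the balls $D\in\D$ with $\tp(D)$ in the region of $t$.
\item Let $\Near_t$ consist of the balls in $\D_t$ that intersect some ball of $\D$ meeting $B_t$. Let $\Left_t=\D_t\setminus\Near_t$.
\item For each marked $t$, output $\Near_t$, if nonempty, as a group with \emph{anchor} $B_t$, and call $\textsc{Group}(\Left_t)$.
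\end{enumerate}
We show in Section~\ref{sec:count} that the recursion ends. The families $\Near_t$ and $\Left_t$ partition $\D$, so every ball ends up in exactly one group.

\medskip\noindent
\textbf{Phase 2. Forming Clusters:}
Let $v\in V$. By Step~3, $\ball(v,1/8)$ intersects another ball of radius $1/8$, or itself, that contains a vertex $y$ of the anchor of $v$'s group. Thus $d(v,y)\le3/8$. Fix one such $y$ and call it the \emph{center} of $v$. Two vertices belong to the same \emph{cluster} if their balls are in the same group and their centers are equal. The clusters partition $V$, and each group gives rise to at most $w$ of them.

\medskip\noindent
\textbf{Phase 3. Cutting Out Clusters:}
For $\theta\in[0,1/8)$, let $A_\theta(v)$ be the set of clusters $P$ with $d(v,P)\le\theta$. It contains the cluster of $v$. Define the \emph{price} of an edge $uv$ by
\[
p_\theta(uv)=\frac{|A_\theta(u)\mathbin{\triangle}A_\theta(v)|}{|A_\theta(u)\cup A_\theta(v)|},
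\]
where $\triangle$ denotes symmetric difference. Fix $\theta\in[0,1/8)$ minimizing $\sum_{e}c(e)\,p_\theta(e)$. The sets $A_\theta(v)$ change only when $\theta$ reaches one of the at most $n^2$ distances $d(v,P)$, which include $0$, so it is enough to try these values.

Start with $U=V$ and $X=\emptyset$. For a cluster $P$, let $S_P=U\cap\ball(P,\theta)$, and define
\begin{itemize}
\item $\cut(P)$ as the sum of $c(e)$ over the edges of $G[U]$ with exactly one end in $S_P$;
\item $\pay(P)$ as the sum of $c(e)\,p_\theta(e)$ over the edges of $G[U]$ with at least one end in $S_P$.
\end{itemize}
While $U\ne\emptyset$, choose a cluster $P$ with $S_P\ne\emptyset$ and $\cut(P)\le\pay(P)$, add the edges counted in $\cut(P)$ to $X$, and remove $S_P$ from $U$. Finally, output $X$.

\begin{lemma}\label{lem:valid}
Phase~3 can always choose such a cluster, and its output $X$ is a small diameter decomposition.
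\end{lemma}

\begin{proof}
An edge $uv$ of $G[U]$ is counted in $\cut(P)$ for $|A_\theta(u)\mathbin{\triangle}A_\theta(v)|$ clusters $P$, and in $\pay(P)$ for $|A_\theta(u)\cup A_\theta(v)|$ clusters. By the definition of the price, $\sum_P\cut(P)=\sum_P\pay(P)$. Clusters with $S_P=\emptyset$ add nothing to either side, and some $S_P$ is nonempty. Hence one of the clusters with $S_P\neq\emptyset$ has $\cut(P)\le\pay(P)$.

Every edge between two removed sets is put into $X$ when the first of them is removed. So each component of $(V,E\setminus X)$ lies in one removed set $S_P$. All vertices of $S_P$ are within distance $3/8+\theta<1/2$ of the common center of the vertices of $P$.
\end{proof}

\section{Bounding the Number of Clusters Near a Vertex}\label{sec:count}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:sparse}
Phase~1 runs in polynomial time, and every vertex is within distance $1/8$ of at most $2w^2$ clusters.
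\end{lemma}

The \emph{thickness} $\tau(\D)$ of a family of balls is the largest number of pairwise disjoint balls of $\D$ that meet a single bag. It is at most $w$, because disjoint balls meet a bag in different vertices. It is zero only for the empty family. The next two lemmas concern one call $\textsc{Group}(\D)$ with $\D$ nonempty.

\begin{lemma}\label{lem:drop}
For every marked node $t$, we have $\tau(\Left_t)<\tau(\D)$.
\end{lemma}

\begin{proof}
We may assume that $j=\tau(\Left_t)\ge1$. Take pairwise disjoint balls $D_1,\ldots,D_j\in\Left_t$ that meet one bag. By~\eqref{eq:path}, their tops lie on the path from that bag to the root, and all $j$ balls meet $B_z$, where $z$ is the lowest of these tops. The node $z$ is in the region of $t$. Therefore some ball $Q\in\D$ meets both $B_z$ and $B_t$: if $z=t$ we can take $D_1$, and otherwise $Q$ exists because $z$ was not marked. No $D_i$ belongs to $\Near_t$, so no $D_i$ intersects $Q$. Thus $Q,D_1,\ldots,D_j$ are $j+1$ pairwise disjoint balls of $\D$ meeting $B_z$.
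\end{proof}

\begin{lemma}\label{lem:two}
For every vertex $x$, the balls of $\D$ that contain $x$ lie in at most two of the families $\Near_t$ and at most one of the families $\Left_t$.
\end{lemma}

\begin{proof}
Choose a node $z$ with $x\in B_z$, and let $z$ be in the region of $t$. By~\eqref{eq:path}, every ball of $\D$ containing $x$ has its top at an ancestor of $z$. If all these balls are in $\D_t$, we are done. Otherwise, let $D$ be any one of them that is not in $\D_t$. Then $\tp(D)$ is a proper ancestor of $t$, so $D$ meets $B_t$. Let $t'$ be the nearest marked proper ancestor of $t$. As $t$ was marked, $D$ does not meet $B_{t'}$. Hence $\tp(D)$ lies strictly between $t'$ and $t$, and $D\in\D_{t'}$. Moreover, each ball of $\D_t$ that contains $x$ intersects $D$, and so belongs to $\Near_t$. All balls of $\D$ containing $x$ therefore lie in $\Near_t\cup\Near_{t'}\cup\Left_{t'}$.
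\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
By Lemma~\ref{lem:drop}, the calls on nonempty families form at most $w$ levels of recursion. The families on one level are disjoint, so there are at most $wn$ such calls. Each takes polynomial time, apart from its own recursive calls.

Fix a vertex $x$. By Lemma~\ref{lem:two}, a call puts balls containing $x$ into at most two of its own groups, and passes the remaining ones to a single recursive call. The balls containing $x$ thus lie in at most $2w$ groups, and these give rise to at most $2w^2$ clusters. If a cluster has a vertex $v$ with $d(x,v)\le1/8$, then $x\in\ball(v,1/8)$, so the cluster is one of these.
\end{proof}

\section{Bounding the Total Capacity of Cut Edges}

\begin{lemma}\label{lem:cost}
The capacity of $X$ is at most $(8+16\ln(2w))\cdot F$.
\end{lemma}

\begin{proof}
Each step of Phase~3 adds capacity $\cut(P)\le\pay(P)$ to $X$, and the edges counted in $\pay(P)$ then leave $G[U]$. So the capacity of $X$ is at most $\sum_ec(e)\,p_\theta(e)$. As $\theta$ was chosen to minimize this sum, it is enough to bound its average over $[0,1/8)$.

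Fix an edge $e=uv$. Let $P_1,\ldots,P_m$ be the clusters within distance $1/8$ of $u$ or $v$, ordered so that $a_i=\min\{d(u,P_i),d(v,P_i)\}$ is nondecreasing. By Lemma~\ref{lem:sparse}, $m\le4w^2$. Suppose that $\alpha\in[0,1/8)$ and $P_i\in A_\alpha(u)\mathbin{\triangle}A_\alpha(v)$. Then $a_i\le\alpha<a_i+l(e)$, since $d(u,P_i)$ and $d(v,P_i)$ differ by at most $l(e)$. Also, $A_\alpha(u)\cup A_\alpha(v)$ contains $P_1,\ldots,P_i$. Thus $P_i$ contributes at most $1/i$ to $p_\alpha(e)$, and it contributes only for $\alpha$ in an interval of length $l(e)$. It follows that
\[
8\int_0^{1/8}p_\alpha(e)\,d\alpha\;\le\;8\,l(e)\sum_{i=1}^m\frac1i\;\le\;8\bigl(1+\ln(4w^2)\bigr)\,l(e)\;=\;(8+16\ln(2w))\,l(e).
\]
Multiplying by $c(e)$ and summing over the edges gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $X$ is a small diameter decomposition by Lemma~\ref{lem:valid}, and Lemma~\ref{lem:cost} bounds its capacity. Phase~1 takes polynomial time by Lemma~\ref{lem:sparse}. So do Phase~2 and the at most $n$ steps of Phase~3.
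\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Compute a maximum multicommodity flow, of value $f$, and optimal lengths $l$, so that $F=f$. Compute a tree decomposition with $w=\Oh(r^2)$ as in Section~\ref{sec:prelim}. Theorem~\ref{thm:main} gives a multicut of capacity $c\le(8+16\ln(2w))\cdot f=\Oh(\ln(r+1))\cdot f$. Every flow path uses an edge of the multicut, so $f\le c$.
\end{proof}

\section{Concluding Remarks}

Applying Theorem~\ref{thm:main} to an optimal tree decomposition shows that the gap is at most $8+16\ln(2r+2)$.

Phases~1 and~2 work with any radius $\rho>0$ in place of $1/8$. The sets $\ball(P,\rho)$ then have diameter at most $8\rho$ in $d$, every ball of radius $\rho$ is contained in one of them, and every vertex lies in at most $2(r+1)^2$ of them. They form a sparse cover, so the reduction from sparse covers to padded decompositions in~\cite{CF} also recovers the padding parameter $\Oh(\ln(r+1))$ of~\cite{FFIKLMZ}. Our argument depends on the bags being small, and it does not reprove the theorem of~\cite{CF} for minor-free graphs.

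\end{document}
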